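\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ex}{\operatorname{ex}}

\title{Counting shorter even cycles in $C_{2k}$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,C_{2\ell},C_{2k})$ be the largest number of cycles of length
$2\ell$ in an $n$-vertex graph with no cycle of length $2k$. Han and Chen
(2026) found its exact value and the unique extremal graph for fixed
$k>\ell\ge2$ and large $n$. We give a short proof of their theorem whose
only outside input is the Bondy--Simonovits theorem. It rests on one
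elementary inequality: in a $C_{2k}$-free graph, the number of copies of
$C_{2\ell}$ with an edge inside a vertex set $S$ is
$O\bigl(n^{\ell-2}\sum_{v\in S}d(v)^2\bigr)$. This inequality replaces the
codegree analysis of the earlier proof, and it serves both the stability
step and the exact step.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. The number of subgraphs of $G$ isomorphic
to $H$ is denoted by $N(H,G)$, and the generalized Tur\'an number
$\ex(n,H,F)$ is the maximum of $N(H,G)$ over all $F$-free graphs $G$ of
order $n$. As usual, $K_t$, $I_t$ and $C_t$ are the clique, the edgeless
graph and the cycle of order $t$, and $\vee$ is the join. We use the falling
factorial $(x)_r=x(x-1)\cdots(x-r+1)$, with $(x)_0=1$.

After Alon and Shikhelman~\cite{AS} introduced the general problem, the
order of magnitude for two even cycles was found by Gishboliner and
Shapira~\cite{GS} and by Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV}.
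For $k>\ell\ge2$, the asymptotic formula
\begin{equation}\label{eq:LW}
 \ex(n,C_{2\ell},C_{2k})=\left(\frac{(k-1)_\ell}{2\ell}+o(1)\right)n^\ell
\end{equation}
was obtained in~\cite{GGMV} for $\ell=2$ and by Liu and Wu~\cite{LW} in
general. Exact values for large $n$ were given by Gy\H{o}ri, He, Lv, Salia,
Tompkins, Varga and Zhu~\cite{GHL} for $(\ell,k)=(2,3)$, and by Chen and
Deng~\cite{CD} for $(\ell,k)=(3,4)$. Han and Chen~\cite{HC} then settled
all pairs $k>\ell\ge2$. To state their result, put
\[
 a:=k-1,\qquad b:=n-a,\qquad H_{n,k}:=K_a\vee(K_2\cup I_{b-2}).
\]

\begin{theorem}[Han and Chen~\cite{HC}]\label{thm:main}
Let $k>\ell\ge2$, and let $n$ be sufficiently large in terms of $k$ and
$\ell$. Then
\begin{equation}\label{eq:formula}
 \ex(n,C_{2\ell},C_{2k})
 =\sum_{j=0}^{\ell}\frac{(a)_{2\ell-j}}{2(2\ell-j)}\binom{2\ell-j}{j}(b)_j
 +\sum_{j=2}^{\ell}(a)_{2\ell-j}\binom{2\ell-j-1}{j-2}(b-2)_{j-2},
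\end{equation}
and, up to isomorphism, $H_{n,k}$ is the only graph attaining this maximum.
\end{theorem}

The proof in~\cite{HC} is built on codegrees. It imports from~\cite{LW} a
four-part estimate for pairs of large codegree, and a bound on the cycles
that have a pair of small codegree on each alternating side. The second of
these needs a separate argument when $\ell=2$. The proof then uses a cyclic
Cauchy--Schwarz inequality and a family of cliques in an auxiliary
$C_k$-free graph. In the exact step, a further partition argument controls
the cycles through exceptional vertices.

In this paper we work with degrees only. We show that, for every vertex set
$S$ in an $n$-vertex $C_{2k}$-free graph, at most
\[
 8k(5kn)^{\ell-2}\sum_{v\in S}d(v)^2
\]
copies of $C_{2\ell}$ use an edge inside $S$ (Lemma~\ref{lem:key}). The
proof is a direct count of walks with no case distinction, and we apply the
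bound twice. When $S$ omits only a few vertices of largest degree, it shows
that almost every copy alternates between those vertices and the rest of
the graph. When $S$ consists of the ends of the edges deleted in the exact
step, it shows that the deletion destroys few copies.

This inequality and its two applications are what is new here. The plan of
proving stability first, the count in Section~\ref{sec:construction},
Lemma~\ref{lem:local} and the count of gained cycles in
Section~\ref{sec:exact} follow Han and Chen~\cite{HC}. Other borrowed ideas
are credited where they occur. All of these steps are proved below, and the
only result we assume is the Bondy--Simonovits theorem.

Section~\ref{sec:construction} treats the graph $H_{n,k}$.
Section~\ref{sec:counting} proves the inequality above and uses it to find
$a$ vertices with $n-o(n)$ common neighbors in a near-extremal graph.
Section~\ref{sec:exact} finishes the proof of Theorem~\ref{thm:main}.

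From now on $k>\ell\ge2$ are fixed, so $k\ge3$ and $a\ge\ell$. All
$O(\cdot)$ and $o(\cdot)$ estimates may depend on $k$ and $\ell$, but they
are uniform in the graph. The neighborhood of $v$ in $G$ is $N_G(v)$, and
$d(v)=|N_G(v)|$. For possibly overlapping sets $X,Y\subseteq V(G)$, let
$e(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with
$xy\in E(G)$.

\section{The extremal construction}\label{sec:construction}

Let $A$ be the vertex set of the clique $K_a$ in $H_{n,k}$, and let $xy$ be
the only edge of $H_{n,k}-A$.

\begin{proposition}\label{prop:H}
For $n\ge2k$, the graph $H_{n,k}$ contains no $C_{2k}$, and
$N(C_{2\ell},H_{n,k})$ equals the right-hand side of~\eqref{eq:formula}.
Moreover, $xy$ and every edge inside $A$ lie on a copy of $C_{2\ell}$.
\end{proposition}

\begin{proof}
A cycle of $H_{n,k}$ has $s\ge1$ vertices in $A$, and these cut it into $s$
gaps. Each gap is empty, holds one vertex, or holds the edge $xy$. So the
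length of the cycle is at most $2s+1\le2k-1$.

For a cycle of length $2\ell$, the same bound gives $s=2\ell-j$ with
$0\le j\le\ell$. Such a cycle can be oriented and rooted at a vertex of $A$
in $2s$ ways. To count rooted oriented cycles, list the vertices in $A$ and
then fill the gaps. This gives $(a)_s\binom sj(b)_j$ cycles avoiding the
edge $xy$. For $j\ge2$ it gives
$(a)_s\cdot2s\binom{s-1}{j-2}(b-2)_{j-2}$ cycles using $xy$, where the
factor $2s$ chooses the gap and the direction of $xy$. Dividing by $2s$ and
summing over $j$ yields the formula.

Finally, arrange any $\ell$ vertices of $A$ cyclically. Leave any one gap
empty, put $xy$ in another, and put one vertex in each remaining gap. The
resulting copies of $C_{2\ell}$ prove the last assertion.
\end{proof}

\section{Walk counting and near-extremal structure}\label{sec:counting}

In this section $G$ is a $C_{2k}$-free graph on $n$ vertices. We first
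bound its cycles in terms of its degrees, and then derive the structure of
$G$ when it has nearly the maximum number of copies of $C_{2\ell}$.

\subsection{Counting cycles by walks}

We start with a standard weak form of the Erd\H{o}s--Gallai path
theorem~\cite{EG}.

\begin{lemma}\label{lem:path}
If $X,Y\subseteq V(G)$ and $e(X,Y)>4k|X\cup Y|$, then $G$ contains a path
$x_1y_1\cdots x_ky_k$ with all $x_i\in X$ and all $y_i\in Y$.
\end{lemma}

\begin{proof}
Color the vertices red or blue independently and uniformly. Let $X'$ be the
red part of $X$ and $Y'$ the blue part of $Y$. The expectation of
$e(X',Y')$ is $e(X,Y)/4$, so for some coloring the bipartite graph between
$X'$ and $Y'$ has more than $k|X'\cup Y'|$ edges. Removing vertices of
degree at most $k$ one at a time leaves a nonempty subgraph of minimum
degree greater than $k$. In this subgraph, grow the path greedily from a
vertex of $X'$.
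\end{proof}

The next bound is known with better constants; see Nikiforov~\cite{Nik} and
Gishboliner and Shapira~\cite{GS}.

\begin{lemma}\label{lem:two}
At most $5kn$ walks of length two start at any given vertex of $G$.
Consequently, $\sum_{v\in V(G)}d(v)^2\le5kn^2$.
\end{lemma}

\begin{proof}
Fewer than $n$ such walks from $v$ return to $v$. The number of the others
is $e(N_G(v),V(G)\setminus\{v\})$. If this exceeded $4kn$, then
Lemma~\ref{lem:path} would give a cycle $vx_1y_1\cdots y_{k-1}x_kv$ of
length $2k$. The second assertion follows because $\sum_vd(v)^2$ counts all
walks of length two.
\end{proof}

We now prove the main inequality. Its first step, which bounds the ways of
closing a path by the degrees of its ends, was used by Chen and
Deng~\cite{CD} for one class of hexagons with small codegrees in a
$C_8$-free graph. Combined with Lemma~\ref{lem:two}, it handles all cycles
at once.

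\begin{lemma}\label{lem:key}
For every $S\subseteq V(G)$, the number of copies of $C_{2\ell}$ in $G$
that use an edge with both ends in $S$ is at most
\[
 8k(5kn)^{\ell-2}\sum_{v\in S}d(v)^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of paths $P=v_1v_2\cdots v_{2\ell-2}$, regarded
as sequences, with $v_1,v_2\in S$. Every cycle in question has the form
$v_1\cdots v_{2\ell-2}\,x\,y\,v_1$ for some $P\in\mathcal P$, where
\[
 x\in X:=N_G(v_{2\ell-2})\setminus V(P),\qquad
 y\in Y:=N_G(v_1)\setminus V(P).
\]
For a fixed $P$, the number of choices of $(x,y)$ is
\[
 e(X,Y)\le4k|X\cup Y|\le4k\bigl(d(v_1)+d(v_{2\ell-2})\bigr).
\]
Indeed, if the first inequality failed, then $P$ followed by the first
$2(k-\ell+1)$ vertices of the path from Lemma~\ref{lem:path} would close to
a cycle of length $2k$.

The sums $\sum_{P\in\mathcal P}d(v_1)$ and
$\sum_{P\in\mathcal P}d(v_{2\ell-2})$ count the extensions of paths in
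$\mathcal P$ by one step, at the beginning and at the end respectively. In
each case the extensions are distinct walks of length $2\ell-2$ whose
second vertex lies in $S$. The first three vertices of such a walk can be
chosen in $\sum_{v\in S}d(v)^2$ ways. By Lemma~\ref{lem:two}, each of the
remaining $\ell-2$ pairs of steps can be chosen in at most $5kn$ ways. So
each of the two sums is at most $(5kn)^{\ell-2}\sum_{v\in S}d(v)^2$, and
the lemma follows.
\end{proof}

To apply Lemma~\ref{lem:key}, we need the sum of squared degrees to be
small once a few vertices are left out. This follows from the even cycle
theorem.

\begin{theorem}[Bondy and Simonovits~\cite{BS}]\label{thm:BS}
For fixed $k\ge2$, a $C_{2k}$-free graph on $m$ vertices has
$O(m^{1+1/k})$ edges.
\end{theorem}

The degree sum in the next proof is estimated as in Liu and Wu~\cite{LW}.

\begin{lemma}\label{lem:tail}
Let $d_1\ge\cdots\ge d_n$ be the degrees of $G$. Then
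$\sum_{i>t}d_i^2=O(n^2t^{-1/3})$ for every $t\ge1$.
\end{lemma}

\begin{proof}
Let $W$ consist of $i$ vertices of largest degree, and split $V(G)$ into at
most $2n/i$ parts of size at most $i$. Every edge meeting $W$ lies in the
union of $W$ and one part. As $k\ge3$, each such union spans $O(i^{4/3})$
edges by Theorem~\ref{thm:BS}. Hence
$id_i\le\sum_{v\in W}d(v)=O(ni^{1/3})$, and so $d_i^2=O(n^2i^{-4/3})$. Now
sum over $i>t$.
\end{proof}

\subsection{A large common neighborhood}

We next count cycles by fixing every second vertex. This way of counting is
due to Liu and Wu~\cite{LW}, and the use of its equality case is due to Han
and Chen~\cite{HC}. Lemma~\ref{lem:key} lets us carry it out in $G$ itself.

\begin{lemma}\label{lem:stability}
Let $M$ be the largest number of common neighbors of a set of $a$ vertices
of $G$. Then
\[
 2\ell\,N(C_{2\ell},G)\le(a)_\ell\,n^\ell-(n-M)n^{\ell-1}+o(n^\ell).
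\]
\end{lemma}

\begin{proof}
Let $W$ consist of $t:=\lfloor\log_2\log_2n\rfloor$ vertices of largest
degree. The \emph{type} of a vertex $u\notin W$ is $T(u):=N_G(u)\cap W$.
Let $U$ be the set of vertices outside $W$ whose type occurs at least $k$
times. At most $t+k2^t=O(\log n)$ vertices lie outside $U$, so only
$O(n^{\ell-1}(\log n)^{\ell+1})=o(n^\ell)$ copies of $C_{2\ell}$ have fewer
than $\ell$ vertices in $U$. By Lemmas~\ref{lem:key} and~\ref{lem:tail},
only $O(n^\ell t^{-1/3})=o(n^\ell)$ copies use an edge inside
$V(G)\setminus W$. Every other copy has at least $\ell$ vertices in $U$ and
no two consecutive vertices outside $W$, so it alternates between $U$ and
$W$.

For $\mathbf u=(u_1,\ldots,u_\ell)\in U^\ell$, let $c(\mathbf u)$ be the
number of tuples $(w_1,\ldots,w_\ell)\in W^\ell$ for which
$u_1w_1\cdots u_\ell w_\ell u_1$ is a cycle of length $2\ell$ in $G$. Each
alternating copy can be written in this form in $2\ell$ ways, so
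\begin{equation}\label{eq:sum}
 2\ell\,N(C_{2\ell},G)=\sum_{\mathbf u\in U^\ell}c(\mathbf u)+o(n^\ell).
\end{equation}

Fix $\mathbf u$ with $c(\mathbf u)>0$, and put
$Z:=T(u_1)\cup\cdots\cup T(u_\ell)$. We claim that $|Z|\le a$. Suppose that
$|Z|\ge k$, and let $C$ be an alternating cycle through
$u_1,\ldots,u_\ell$ of length $2j<2k$. Since $C$ has fewer than $k$
vertices in each of $W$ and $U$, it misses some $z\in Z$, say
$z\in T(u_i)$, and it misses some $u'\in U$ with $T(u')=T(u_i)$. Replacing
$u_i$ by the path $u_izu'$ gives an alternating cycle through
$u_1,\ldots,u_\ell$ of length $2j+2$. Starting from $j=\ell$ and repeating
this step, we reach a $C_{2k}$. This contradiction proves the claim.

Every tuple counted by $c(\mathbf u)$ consists of distinct vertices of $Z$,
so $c(\mathbf u)\le(a)_\ell$. Since $a\ge\ell$, equality requires that
$|Z|=a$ and that all such tuples are counted. In that case every vertex of
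$Z$ occurs as $w_1$, and is therefore adjacent to both $u_1$ and $u_2$.
Thus $T(u_1)=Z$ has size $a$, and $u_2$ is one of its at most $M$ common
neighbors. It follows that $c(\mathbf u)=(a)_\ell$ for at most
$Mn^{\ell-1}$ tuples $\mathbf u$, and $c(\mathbf u)\le(a)_\ell-1$ for all
the others. The sum in~\eqref{eq:sum} is therefore at most
$\bigl((a)_\ell-1\bigr)n^\ell+Mn^{\ell-1}$.
\end{proof}

\section{Removing exceptional vertices and completing the proof}
\label{sec:exact}

If $a$ vertices have almost all other vertices as common neighbors, then
the edges avoiding them are confined to a small set.

\begin{lemma}\label{lem:local}
Let $A$ be a set of $a$ vertices in a $C_{2k}$-free graph $G$, let $B$ be
the set of their common neighbors, and let $R:=V(G)\setminus(A\cup B)$. If
$|B|\ge a+2$, then $B$ spans at most one edge, and $G-A$ has at most
$2|R|+2$ non-isolated vertices.
\end{lemma}

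\begin{proof}
Suppose that $G-A$ contains a path of length two with both ends in $B$, or
two disjoint edges inside $B$. By adding single vertices of $B$, we obtain
$a$ disjoint paths in $G-A$ with all ends in $B$ and with $a+2$ vertices in
total. Linking them cyclically through the vertices of $A$ gives a cycle of
length $2a+2=2k$, which is impossible.

Hence $B$ spans at most one edge, and each vertex of $R$ has at most one
neighbor in $B$. So at most $|R|+2$ vertices of $B$ are non-isolated in
$G-A$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an extremal graph on $n$ vertices, with $n$ large.
Proposition~\ref{prop:H} and the term $j=\ell$ of the first sum
in~\eqref{eq:formula} give
\[
 2\ell\,N(C_{2\ell},G)\ge(a)_\ell(b)_\ell=(a)_\ell\,n^\ell-O(n^{\ell-1}).
\]
By Lemma~\ref{lem:stability}, some set $A$ of $a$ vertices has a common
neighborhood $B$ of size $n-o(n)$. Put $R:=V(G)\setminus(A\cup B)$ and
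$r:=|R|=o(n)$.

Suppose that $r\ge1$. Let $G'$ be the graph on $V(G)$ whose edges are all
the pairs meeting $A$. It is isomorphic to a subgraph of $H_{n,k}$, so it
is $C_{2k}$-free. We compare the copies of $C_{2\ell}$ lost and gained in
passing from $G$ to $G'$.

Let $S$ be the set of non-isolated vertices of $G-A$. Every lost copy uses
an edge inside $S$. All neighbors in $G$ of a vertex of $S$ lie in
$A\cup S$, and $|S|\le2r+2$ by Lemma~\ref{lem:local}. Applying
Lemma~\ref{lem:two} to the induced subgraph $G[A\cup S]$, we get
\[
 \sum_{v\in S}d(v)^2\le5k(a+2r+2)^2=O(r^2).
\]
By Lemma~\ref{lem:key}, the number of lost copies is
$O(r^2n^{\ell-2})=o(rn^{\ell-1})$.

For each $v\in R$, fix distinct $w_1,\ldots,w_\ell\in A$ with
$vw_1\notin E(G)$; this is possible because $v\notin B$. For any distinct
$u_1,\ldots,u_{\ell-1}\in B$, the cycle
\[
 v\,w_1\,u_1\,w_2\cdots u_{\ell-1}\,w_\ell\,v
\]
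lies in $G'$ but not in $G$. This cycle determines $v$ as its only vertex
in $R$, hence $w_1$, and hence the sequence $u_1,\ldots,u_{\ell-1}$. So at
least $r(|B|)_{\ell-1}=(1-o(1))rn^{\ell-1}$ copies are gained. For large
$n$ the gain exceeds the loss, contrary to the extremality of $G$.

Therefore $r=0$. Since $B$ spans at most one edge, $G$ is a spanning
subgraph of a copy of $H_{n,k}$ with clique $A$, and it contains all edges
between $A$ and $B$. By Proposition~\ref{prop:H}, each remaining edge of
this copy lies on a $C_{2\ell}$, so by extremality none of them is missing
from $G$. Thus $G\cong H_{n,k}$, and Proposition~\ref{prop:H}
gives~\eqref{eq:formula}.
\end{proof}

\section{Concluding remarks}

The earlier upper bounds appear along the way. Lemma~\ref{lem:key} with
$S=V(G)$, together with Lemma~\ref{lem:two}, gives
$\ex(n,C_{2\ell},C_{2k})\le8k(5k)^{\ell-1}n^\ell$ for every $n$, without
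the Bondy--Simonovits theorem. Lemma~\ref{lem:stability} and the trivial
bound $M\le n$ give the upper bound in~\eqref{eq:LW}.

We chose the size of $W$ for convenience and made no attempt to keep the
threshold for $n$ small. The question of Han and Chen~\cite{HC} about the
least threshold in Theorem~\ref{thm:main} is not addressed by this
argument.

\end{document}
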